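\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bbf}{\boldsymbol f}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\bJ}{\boldsymbol J}
\newcommand{\x}{\boldsymbol x}
\newcommand{\y}{\boldsymbol y}
\newcommand{\z}{\boldsymbol z}
\newcommand{\inn}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[A short proof of the Choe--Wolf--Yang criterion]
{A short proof of the Choe--Wolf--Yang regularity criterion for the
Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Choe, Wolf and Yang proved that a suitable weak solution of the three
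dimensional Navier--Stokes equations is regular wherever a certain product of
the upper and lower limits of the scaled velocity gradient is small.
We derive both of their criteria from one decay inequality, obtained by testing
the energy inequality with an exponentially damped backward heat kernel.
The only regularity theorem used is the Caffarelli--Kohn--Nirenberg criterion.
For the $L^q$ criterion with $q<2$, the argument also lowers the exponent and
allows a force.
\end{abstract}

\maketitle

\section{Introduction}
\label{S1}

Let $\Omega\subset\R^3$ be a bounded domain and $\Omega_T=\Omega\times(0,T)$.
This note concerns a suitable weak solution $(\bv,p)$ of the Navier--Stokes
equations
\begin{equation}
\label{E11}
(\partial_t-\Delta)\bv+(\bv\cdot\nabla)\bv+\nabla p=\bbf,
\qquad \nabla\cdot\bv=0 \qquad\text{in }\Omega_T,
\end{equation}
with velocity $\bv$, pressure $p$, and a force $\bbf\in L^\rho(\Omega_T)$,
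$\rho>5/2$. The arguments are interior, so boundary and initial conditions play
no role. A point $\z=(\x,t)\in\Omega_T$ is called regular if $\bv$ is
essentially bounded in some cylinder $Q(\z,r)=B(\x,r)\times(t-r^2,t)$.

Partial regularity theory began with the work of Scheffer; see \cite{Sc77}.
Its central criterion, due to Caffarelli, Kohn and Nirenberg \cite{CKN82}, was
revisited by Lin \cite{Li98} and by Ladyzhenskaya and Seregin \cite{LS99}, and
extended by Gustafson, Kang and Tsai \cite{GKT07}.
It and its refinements involve the following quantities.

\begin{defn}
Given $9/5\le q\le2$, put
\[
E_q(\z,r)=r^{2q-5}\iint_{Q(\z,r)}|\nabla\bv|^q\,d\y\,ds,
\]
and let $\overline E_q(\z)$ and $\underline E_q(\z)$ be its upper and lower
limits as $r\to0$. When $q=2$ we write $E$, $\overline E$ and $\underline E$.
\end{defn}

The Caffarelli--Kohn--Nirenberg (CKN) criterion says that $\z$ is regular when
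$\overline E(\z)$ is small. Seregin \cite{Se07} showed by compactness that
$\overline E(\z)$ may have any finite value, provided $\underline E(\z)$ lies
below a threshold depending on that value. Choe, Wolf and Yang made the
dependence explicit.

\begin{thm}[{\cite[Theorems 1 and 2]{CWY}}]
\label{T1}
Let $9/5\le q\le 2$. There is $\epsilon>0$ such that a point $\z\in\Omega_T$
with $\overline E_q(\z)<\infty$ is regular in each of the following cases:
\begin{enumerate}
\item $q<2$, $\bbf=0$ and
$\overline E_q(\z)^{(5-q)/(q-1)}\,\underline E_q(\z)<\epsilon$;
\item $q=2$ and $\overline E(\z)\,\underline E(\z)<\epsilon$.
\end{enumerate}
\end{thm}

The finiteness of $\overline E_q(\z)$ only excludes the undefined product
$\infty\cdot0$, and it is assumed in the proofs in \cite{CWY} as well.
We prove the two cases together, in the following form.

\begin{thm}
\label{T2}
Let $9/5\le q\le2$ and $\alpha\ge\frac{16-7q}{2(q-1)}$. There is
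$\epsilon=\epsilon(q,\alpha)>0$ such that, if
\[
\overline E_q(\z)<\infty
\quad\text{and}\quad
\overline E_q(\z)^{\alpha}\,\underline E_q(\z)<\epsilon,
\]
then $\overline E(\z)=0$ and $\z$ is a regular point.
\end{thm}

Case (2) of Theorem \ref{T1} is $q=2$, $\alpha=1$. Case (1) is
$\alpha=(5-q)/(q-1)$, which is admissible because $5-q>(16-7q)/2$ for $q>6/5$.

The only earlier proof of Theorem \ref{T1} that we know is the original one.
It bounds the scaled energy with one family of estimates, and it needs a second
family to obtain smallness when $q=2$. Thus it has two local energy
inequalities, two pressure inequalities (one based on a direct sum decomposition
of $L^p$), several interpolation inequalities, and a separate conclusion for each
case. It ends by invoking Wolf's criterion without pressure \cite{Wo15}.
The later one-scale criteria of \cite{GP17,HWZ19}, for $\bbf=0$, can replace the
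last steps, but the bound on the scaled energy must still be proved first.

Here one inequality does all the work. Let $Y$ be the sum of the scaled
$L^\infty_tL^2_x$ norm of $\bv$ and the scaled $L^1$ oscillation of $p$.
For $q=2$ and $\bbf=0$ the inequality reads
\begin{equation}
\label{E12}
Y(\theta r)\le c\,\theta\,Y(r)+c\,\theta^{-1}E(r),\qquad 0<\theta\le1/2.
\end{equation}
It is linear in $Y$ and assumes no smallness. Fixing $\theta$ gives
$\limsup Y\le C\overline E$. Optimizing in $\theta$ then gives
$\liminf Y\le C(\overline E\,\underline E)^{1/2}$, which explains the product.
The same estimate shows that smallness persists at smaller scales, so we need
no one-scale criterion.

Several ingredients are borrowed. The plan of bounding the scaled quantities at
all small scales, and then passing to a scale where $E_q$ is small, comes from
\cite{Se06,Se07,CWY}. Our interpolation inequality, and the absorption of a
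supremum in time, are modelled on \cite{CWY}. The backward heat kernel was used
as a test function in \cite{Sc77,CKN82}, and for one-step decay estimates by
Kukavica \cite{Ku08}. The splitting of the pressure is standard. Its $L^1$ form
appears in Guevara and Phuc \cite{GP17}, as does a version of Lemma \ref{L52}
for $\bbf=0$. What we add is a factor $e^{\kappa t}$ in the test function, with
$\kappa$ proportional to the size of the velocity. Such integrating factors are
classical, but we have not seen this choice of $\kappa$, or the resulting
inequality \eqref{E12}, elsewhere.

\begin{rem}
\label{R11}
The equations are invariant under translations and under the scaling
$(\bv,p,\bbf)\mapsto(r\bv,r^2p,r^3\bbf)(r\x,r^2t)$, which preserves
$\overline E_q$ and $\underline E_q$. We therefore take $\z=(0,0)$, assume that
the closure of $Q(\z,1)$ lies in the domain of the solution, and drop the centre
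from the notation.
\end{rem}

\section{Preliminaries}
\label{S2}

We need only the interior part of the usual definition.

\begin{defn}[suitable weak solutions]
A distributional solution $(\bv,p)$ of \eqref{E11} is suitable if
\[
\bv\in L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;W^{1,2}(\Omega)),
\qquad p\in L^{3/2}(\Omega_T),
\]
and if, for every nonnegative $\psi\in C_c^\infty(\Omega_T)$ and almost every $t$,
\begin{equation}
\label{E21}
\begin{split}
&\int_\Omega|\bv(t)|^2\psi(t)\,d\x+2\int_0^t\!\int_\Omega|\nabla\bv|^2\psi\,d\x\,ds\\
&\quad\le\int_0^t\!\int_\Omega\Big(|\bv|^2(\partial_t+\Delta)\psi
+(|\bv|^2+2p)\,\bv\cdot\nabla\psi+2\bbf\cdot\bv\,\psi\Big)\,d\x\,ds.
\end{split}
\end{equation}
\end{defn}

The CKN criterion will be used only in its weakest form.

\begin{thm}[CKN criterion]
\label{T3}
Let $(\bv,p)$ be a suitable weak solution with $\bbf\in L^\rho(\Omega_T)$,
$\rho>5/2$. If $\overline E(\z)=0$, then $\z$ is a regular point.
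\end{thm}

For the present formulation see \cite{LS99} or \cite[Theorem 1.1(ii)]{GKT07}.
These papers allow any force for which
$r^{-1-2\gamma}\iint_{Q(\z,r)}|\bbf|^2$ is bounded in $\z$ and $r$ for some
$\gamma>0$. By H\"older's inequality, ours has this property with
$\gamma=2-5/\rho$.

\begin{nota}
We fix $q\in[9/5,2]$ and set
\[
\sigma=\frac{12-5q}{2}\in\Big[1,\frac32\Big],\qquad k=\frac3\sigma\in[2,3].
\]
We write $B=B(1)$ and $\norm{u}_b=\norm{u}_{L^b(B)}$, and $\inn{u}_{B(r)}$ is the
spatial mean of $u$ over $B(r)$. The constants implied by $\lesssim$ depend only
on $q$.
\end{nota}

\section{Interpolation and pressure inequalities}
\label{S3}

This section introduces the functionals and proves two elementary estimates at
unit scale.

\begin{defn}[scaled functionals]
For $0<r\le1$ let
\begin{align*}
U(r)&=r^{-1/2}\esssup_{-r^2<t<0}\norm{\bv(t)}_{L^2(B(r))},\\
P(r)&=r^{-3}\iint_{Q(r)}|p-\inn{p}_{B(r)}|\,d\x\,dt,\\
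F(r)&=r^{-1/2}\int_{-r^2}^0\norm{\bbf(t)}_{L^2(B(r))}\,dt,
\end{align*}
and abbreviate
\[
Y=U+P,\qquad Z=Y+E^{1/2},\qquad G=Y^{2-q}E_q+F.
\]
\end{defn}

These functionals are scale invariant, and they are bounded on compact
subintervals of $(0,1]$. Also $F(r)\le r^{1/2}\norm{\bbf}_{L^2(Q(1))}$, so
$F(r)\to0$ as $r\to0$. In $Q(1)$ we put
\[
\bw=\bv-\inn{\bv}_B,\qquad g(t)=\norm{\,|\bw(t)|^2}_k+\norm{\bbf(t)}_2 .
\]

\begin{lem}[interpolation inequality]
\label{L31}
We have $\int_{-1}^0g\,dt\lesssim G(1)$.
\end{lem}

\begin{proof}
Let $q^*=3q/(3-q)$. Since $\frac1k=\frac{2-q}{2}+\frac{q}{q^*}$, the H\"older
and Sobolev--Poincar\'e inequalities give
\[
\norm{\,|\bw|^2}_k\le\norm{\bw}_2^{2-q}\norm{\bw}_{q^*}^q
\lesssim U(1)^{2-q}\norm{\nabla\bv}_q^q .
\]
Add $\norm{\bbf}_2$ and integrate in time.
\end{proof}

\begin{lem}[pressure inequality]
\label{L32}
In $Q(1)$ we can write $p=p_0+h$, where $h$ is harmonic in $\x$ and, with
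$H(t)=\norm{\nabla h(t)}_{L^\infty(B(3/4))}$,
\begin{equation}
\label{E31}
\norm{p_0(t)}_k\lesssim g(t)\ \text{ for a.e. }t,
\qquad \int_{-1}^0H\,dt\lesssim P(1)+G(1).
\end{equation}
Moreover, for $0<\theta\le1/2$,
\begin{equation}
\label{E32}
P(\theta)\lesssim\theta P(1)+\theta^{-\sigma}G(1).
\end{equation}
\end{lem}

\begin{proof}
Take the divergence of \eqref{E11}. As $\bw$ is solenoidal and $\inn{\bv}_B$
does not depend on $\x$, we get
$-\Delta p=\partial_i\partial_j(w_iw_j)-\nabla\cdot\bbf$ in $B$ for a.e.\ $t$.
Define on $\R^3$
\[
p_0=\partial_i\partial_j(-\Delta)^{-1}(1_Bw_iw_j)
-\nabla\cdot(-\Delta)^{-1}(1_B\bbf).
\]
The first operator is bounded on $L^k$ by the Calder\'on--Zygmund theorem, and
the second maps $L^2$ to $L^6$. Hence $\norm{p_0}_k\lesssim g$.
The difference $h=p-p_0$ is harmonic in $B$, so
\[
H\lesssim\norm{h-\inn{p}_B}_1\lesssim\norm{p-\inn{p}_B}_1+g,
\]
and Lemma \ref{L31} completes the proof of \eqref{E31}. Finally, H\"older's
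inequality for $p_0$ and the mean value theorem for $h$ give
\[
\theta^{-3}\int_{B(\theta)}|p-\inn{p}_{B(\theta)}|\,d\x
\lesssim\theta^{-3/k}\norm{p_0}_k+\theta H .
\]
Since $3/k=\sigma$, integration in time yields \eqref{E32}.
\end{proof}

\section{A damped local energy inequality}
\label{S4}

We now prove the general form of \eqref{E12}. This is our only use of
\eqref{E21}.

\begin{lem}[decay inequality]
\label{L41}
There is $c=c(q)\ge1$ such that, for $0<r\le1$ and $0<\theta\le1/2$,
\begin{equation}
\label{E41}
Y(\theta r)\le c\,\theta\,Y(r)+c\,\theta^{-\sigma}G(r).
\end{equation}
If $\theta Y(r)\le1$, the same bound holds for $Z(\theta r)$.
\end{lem}

\begin{proof}
By scaling, let $r=1$. Put
\[
U=U(1),\qquad \kappa=U/\theta,\qquad K=Y(1)+\theta^{-1-\sigma}G(1),
\]
so that the right side of \eqref{E41} is $c\,\theta K$.

\emph{Step 1: the test function.}
Fix $\eta\in C_c^\infty(B(3/4)\times(-1,1))$ with $0\le\eta\le1$ and $\eta=1$ on
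$Q(1/2)$. For $t<\theta^2$ let
\[
\ell=(\theta^2-t)^{1/2},\qquad
\Gamma=\ell^{-3}e^{-|\x|^2/(4\ell^2)},\qquad
\phi=\eta\,\Gamma^{1/2},\qquad
\omega=\phi+\theta|\nabla\phi| .
\]
Then $(\partial_t+\Delta)\Gamma=0$. On $Q(1)\setminus Q(1/2)$ we have
$|\x|\ge1/2$ or $\ell\ge1/2$, so $\Gamma+|\nabla\Gamma|\lesssim1$ there.
On $Q(\theta)$ we have $|\x|\le\theta\le\ell\le\sqrt2\,\theta$. Therefore
\begin{equation}
\label{E42}
|(\partial_t+\Delta)\phi^2|\lesssim1\ \text{ on }Q(1),
\qquad \phi^2\gtrsim\theta^{-3}\ \text{ on }Q(\theta).
\end{equation}
For $t<0$ we have $\ell\ge\theta$, hence
$\omega\lesssim\ell^{-3/2}(1+|\x|/\ell)e^{-|\x|^2/(8\ell^2)}$.
Thus $\norm{\omega}_2\lesssim1$ and $\norm{\omega}_\infty\lesssim\theta^{-3/2}$,
and by H\"older's inequality
\begin{equation}
\label{E43}
\norm{\omega u}_2
\le\norm{\omega}_2^{1-2/b}\norm{\omega}_\infty^{2/b}\norm{u}_b
\lesssim\theta^{-3/b}\norm{u}_b,\qquad 2\le b\le\infty .
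\end{equation}

\emph{Step 2: the energy inequality.}
Take $\psi=e^{\kappa t}\phi^2$ in \eqref{E21}, after a cutoff at positive times
which does not affect $t<0$. Write $p=p_0+h$ and use
$\int h\,\bv\cdot\nabla\phi^2\,d\x=-\int\phi^2\,\bv\cdot\nabla h\,d\x$.
Dividing by $e^{\kappa t}$, we obtain for a.e.\ $t\in(-1,0)$
\begin{equation}
\label{E44}
\begin{split}
&\norm{\phi\bv(t)}_2^2+2\int_{-1}^te^{\kappa(s-t)}\norm{\phi\nabla\bv}_2^2\,ds\\
&\qquad\le\int_{-1}^te^{\kappa(s-t)}\int_B
\Big(|\bv|^2(\partial_t+\Delta)\phi^2+\phi\bv\cdot\bJ\Big)\,d\x\,ds,
\end{split}
\end{equation}
where
\[
\bJ=\kappa\phi\bv+(2|\bv|^2+4p_0)\nabla\phi+2\phi(\bbf-\nabla h).
\]
Since $|\inn{\bv}_B|\le U$, we have $|\bv|\le U+|\bw|$. With $\kappa=U/\theta$
this gives
\[
|\bJ|\lesssim
\Big(\kappa U+H+\theta^{-1}\big(|\bw|^2+|p_0|\big)+|\bbf|\Big)\,\omega .
\]
Apply \eqref{E43} with $b=\infty$ to $\kappa U+H$, with $b=k$ to
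$|\bw|^2+|p_0|$, and with $b=2$ to $|\bbf|$. By \eqref{E31}, and because
$3/2\le1+\sigma$,
\[
\norm{\bJ}_2\lesssim\kappa U+H+\theta^{-1-\sigma}g .
\]
Now $e^{\kappa(s-t)}\le1$ for $s\le t$, and
$\int_{-1}^t\kappa e^{\kappa(s-t)}\,ds\le1$. Hence Lemma \ref{L31} and
\eqref{E31} give
\begin{equation}
\label{E45}
\int_{-1}^te^{\kappa(s-t)}\norm{\bJ}_2\,ds
\lesssim U+P(1)+\theta^{-1-\sigma}G(1)=K .
\end{equation}

\emph{Step 3: absorption.}
Let $N=\esssup_{-1<t<0}\norm{\phi\bv(t)}_2$, which is finite. By \eqref{E42} and
\eqref{E45}, the right side of \eqref{E44} is $\lesssim U^2+NK\le K^2+NK$.
So $N^2\lesssim K^2+NK$, whence $N\lesssim K$, and the whole left side of
\eqref{E44} is $\lesssim K^2$. For $-\theta^2<s<t<0$ we have
$e^{\kappa(s-t)}\ge e^{-\kappa\theta^2}=e^{-\theta U}$. Using the lower bound in
\eqref{E42}, and letting $t\to0$ in the gradient term, we find
\[
U(\theta)^2+e^{-\theta U}E(\theta)\lesssim\theta^2K^2 .
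\]
By \eqref{E32} also $P(\theta)\lesssim\theta K$. This proves \eqref{E41}.
If $\theta Y(1)\le1$, then $e^{-\theta U}\ge e^{-1}$, and so
$Z(\theta)\lesssim\theta K$.
\end{proof}

\begin{rem}
Without the damping, the mean velocity would contribute a term quadratic in $U$
to \eqref{E45}, and the resulting inequality could not be iterated for large $U$.
The weight confines the estimate to a time of order $1/\kappa=\theta/U$, in which
a flow of speed $U$ crosses $B(\theta)$. This removes one power of $U$. The price
is the term $\kappa\phi\bv$ in $\bJ$, which obeys the same bound as the
convective term.
\end{rem}

\section{Control of the scaled functionals}
\label{S5}

We iterate Lemma \ref{L41} with the fixed ratio $\theta=\tau:=1/(4c)$, first for
solutions of any size and then for small ones. The constants $c_1,c_2\ge1$ below
depend only on $q$.

\begin{lem}[boundedness]
\label{L51}
If $\overline E_q<\infty$, then
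$\limsup_{r\to0}Y(r)\lesssim\overline E_q^{\,1/(q-1)}$.
\end{lem}

\begin{proof}
If $q<2$, apply Young's inequality with exponents $1/(2-q)$ and $1/(q-1)$ to the
term $Y^{2-q}E_q$ in \eqref{E41}. If $q=2$, nothing is needed. In both cases
\[
Y(\tau r)\le\tfrac12Y(r)+c_1\big(E_q(r)^{1/(q-1)}+F(r)\big),\qquad0<r\le1 .
\]
The last term is bounded on $(0,1]$ and $Y$ is bounded on $[\tau,1]$, so by
induction $Y$ is bounded on $(0,1]$. Hence $L=\limsup_{r\to0}Y(r)$ is finite, and
it satisfies $L\le\frac12L+c_1\overline E_q^{\,1/(q-1)}$.
\end{proof}

\begin{lem}[persistence of smallness]
\label{L52}
There is $\delta_0=\delta_0(q)>0$ such that $\liminf_{r\to0}Z(r)<\delta_0$
implies $\overline E=0$.
\end{lem}

\begin{proof}
H\"older's inequality gives $E_q\lesssim E^{q/2}$, so $G\lesssim Z^2+F$.
By Lemma \ref{L41}, if $Z(r)\le1$ then
$Z(\tau r)\le\frac14Z(r)+c_2\big(Z(r)^2+F(r)\big)$. With $\delta_0=1/(4c_2)$ it
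follows that
\begin{equation}
\label{E51}
Z(\tau r)\le\tfrac12Z(r)+c_2F(r)\qquad\text{whenever }Z(r)\le\delta_0 .
\end{equation}
Choose $r_0$ such that $Z(r_0)\le\delta_0$ and $c_2F\le\delta_0/2$ on $(0,r_0]$,
and let $r_n=\tau^nr_0$. By induction $Z(r_n)\le\delta_0$ for all $n$. Taking
upper limits in \eqref{E51} along $r_n$ then shows that $Z(r_n)\to0$. Finally,
$E(r)\le\tau^{-1}E(r_n)\le\tau^{-1}Z(r_n)^2$ for $r_{n+1}<r\le r_n$.
\end{proof}

\section{Proof of Theorem \ref{T2}}
\label{S6}

Let $M=\overline E_q$, $m=\underline E_q$ and $L=\limsup_{r\to0}Y(r)$.
By Lemma \ref{L51}, $L\lesssim M^{1/(q-1)}$. Put
\[
\delta=\frac{\delta_0}{2c}\le\frac18,\qquad\theta=\frac{\delta}{1+L}.
\]
For all small $r$ we have $Y(r)\le1+L$, and so $\theta Y(r)\le\delta$. Apply the
second assertion of Lemma \ref{L41} along a sequence of radii tending to $0$ on
which $E_q\to m$. Since $F\to0$, we get
\[
\liminf_{r\to0}Z(r)\le\frac{\delta_0}{2}
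+c\,\delta^{-\sigma}(1+L)^{\sigma+2-q}\,m .
\]
Here $\sigma+2-q=(16-7q)/2\le\alpha(q-1)$, so the last term is at most
$C(m+M^\alpha m)$ with $C=C(q,\alpha)$. As $m\le M$, the hypothesis gives
$m^{1+\alpha}\le M^\alpha m<\epsilon$. Therefore
\[
\liminf_{r\to0}Z(r)\le\frac{\delta_0}{2}
+C\big(\epsilon^{1/(1+\alpha)}+\epsilon\big)<\delta_0
\]
if $\epsilon=\epsilon(q,\alpha)$ is small enough. Lemma \ref{L52} gives
$\overline E=0$, and $\z$ is regular by Theorem \ref{T3}. This proves
Theorem \ref{T2}, and with it Theorem \ref{T1}. \qed

\end{document}
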